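# Preparing Quantum Knots and Forging Quantum Money

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies the cost of preparing invariant states in a system of quantum knots. For a positive fraction of random grid diagrams of size $d$, we show that an explicit family of row and column rearrangements carries an $\exp(-\mathrm{polylog}\, d)$ share of the weight of the entire link type. It follows, with no assumption on mixing, that a positive fraction of the banknotes in the knot-based quantum money of Farhi, Gosset, Hassidim, Lutomirski and Shor can be forged in quasi-polynomial time. The proof reconstructs a random diagram from linking numbers in the universal cover of the complement of three of its own components.

## 1. Introduction

Kauffman and Lomonaco [10] quantize a set of diagrams, together with a group of moves, by making the diagrams an orthonormal basis. Their Theorems 1 and 2 provide an observable for every orbit and for every real-valued knot invariant. These constructions sum over whole orbits, and that paper leaves open how much can be done efficiently. The application it points to, quantum money from knots [8], rests on the belief that one cannot pass efficiently from a single diagram to an invariant superposition. Our aim is to show that, for a positive fraction of diagrams, one can do so in quasi-polynomial time.

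In Section 2 we review the money scheme and earlier work, and state the results. Section 3 describes the covering space in which we compute linking numbers. Section 4 collects properties of random diagrams and defines the rearrangements that we shall superpose. In Sections 5 and 6 we compare two diagrams of one link, first coarsely and then at finer and finer scales. Section 7 turns this comparison into a count, and Section 8 gives the quantum algorithm.

## 2. Quantum Grid Knots and Quantum Money

A *grid diagram* of size $d$ is a $d\times d$ array with one $X$ and one $O$ in each row and column, never in the same cell. These symbols are its *markers*, and they determine an oriented link. Two rows *interleave* if their four markers lie in distinct columns and alternate, and likewise for columns. The link is unchanged by cyclic shifts. It is also unchanged by exchanging adjacent rows that neither interleave nor share a column, and likewise for columns.

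The scheme of [8] has a security parameter $D$. A diagram $G$ of size $d\le 2D$ gets probability $\pi(G)$ proportional to an integer $q(d)$. The size lies in $[D/2,3D/2]$ except with probability $e^{-\Omega(D)}$. For a set $S$ of diagrams, put
$$|S\rangle=\sum_{G\in S}\sqrt{\pi(G)/\pi(S)}\;|G\rangle .$$
The mint prepares this state for the set of all diagrams and measures the Alexander polynomial. The outcome is the serial number, and the remaining state is the banknote.

The verifier checks the polynomial and applies the projection $\Pi$ onto sizes in $[D/2,3D/2]$. She then applies the isometry $J|G\rangle=q(d)^{-1/2}\sum_{i\le q(d)}|G,i\rangle$ and runs $r$ rounds of a test. A successful round acts as the average $V$ of certain permutations $P_s$ of the pairs $(G,i)$. These permutations and their inverses are efficiently computable and preserve link type. Thus a state $\psi$ with the right polynomial is accepted with probability $\|V^rJ\Pi\psi\|^2$. We use nothing else about the scheme.

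**Theorem 1.** *There are constants $c_0,C>0$ such that the following holds for large $D$. Mint a banknote and measure it, obtaining a diagram $G$. With probability at least $c_0$, a forger who knows only $G$ can do each of the following as often as desired, for the serial number of that note.*

*(a) In time polynomial in $D$, prepare a state that is accepted with probability at least $\exp(-\log^C D)$, whatever the value of $r$.*

*(b) In expected time $\mathrm{poly}(r)\exp(\log^C D)$, prepare a state that is accepted with probability at least $1-1/D$.*

Farhi et al. require that efficient forgeries succeed with only exponentially small probability [8, Section 1]. Part (a) shows that their scheme does not meet this requirement. The reason is a fact about classical links. Write $[G]$ for the set of all diagrams of size at most $2D$ with the oriented link type of $G$.

**Theorem 2.** *There is a randomized polynomial-time algorithm which, for $G$ drawn from $\pi$, does the following with probability at least $2c_0$. It outputs partial orders on the rows and on the columns of a cyclic shift of $G$. Rearranging by any pair of linear extensions gives a diagram in $[G]$, from which the pair is efficiently recoverable. The set $S$ of these diagrams satisfies*
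$$\pi(S)\ge \exp(-\log^C D)\,\pi([G]).$$

**Remark on earlier work.** The idea of forging by superposing an orbit appears in [8], where it breaks an analogous scheme based on graphs. Lutomirski [13] studied it in a black-box model. Liu, Montgomery and Zhandry [12] proved security of an abstraction of the scheme under path-finding and knowledge assumptions. Schmiedel and Yu [14] recently isolated the task of preparing an accepted state from one measured diagram, and they still list the knot scheme among the surviving candidates. Theorem 1 addresses exactly that task. I know of no earlier subexponential attack on this scheme.

Linking numbers in thickened surfaces and their coverings are classical; see, for example, [3]. The preparation of superpositions from counting and sampling algorithms comes from [1, 9]. The new ingredient here is the reconstruction behind Theorem 2.

## 3. Grid Diagrams and Three Hopf Circles

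We use the spherical model of Dynnikov and Prasolov [6, 7]. Give the rows and columns coordinates in $\mathbb R/\mathbb Z$, in their cyclic orders. To the marker in column $\theta$ and row $\varphi$ attach the arc
$$s\mapsto(e^{2\pi i\theta}\cos s,\ e^{2\pi i\varphi}\sin s)\in S^3\subset\mathbb C^2,\qquad 0\le s\le\pi/2 .$$
These arcs form a polygon representing the link. Its vertices are the rows and columns, which we call *bars* and identify with their coordinates. Each arc crosses the torus $|z|=|w|$ once, at $(\theta,\varphi)$. We identify the marker with this point, and its *sign* is the direction of crossing.

Two bars are *parallel* if both are rows or both are columns. The *ends* of a bar $e$ are the two bars next to it on the polygon, and its *length* $\ell(e)$ is the distance between their coordinates. A *step* passes along one marker. The *$k$-window* of a bar is the path extending $k$ steps from it in each direction.

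Varying the coordinates gives an isotopy, except when two parallel bars pass each other. Such a passage is a crossing change if the bars interleave, and otherwise it can be perturbed to an isotopy. We always assume general position.

For $j=0,1,2$, take the component whose two rows and two columns have coordinates $j/6$ and $j/6+1/2$. Fix orientations, and let $U$ be the union of these three circles. They are orbits of the rotation $(z,w)\mapsto(z\cos t-w\sin t,\ z\sin t+w\cos t)$. The maps
$$H=\frac{z+iw}{\bar z+i\bar w},\qquad \tau=\arg(\mathrm{Im}\,z+i\,\mathrm{Im}\,w)$$
identify $M=S^3-U$ with $P\times S^1$, where $P$ is the sphere minus the cube roots of unity.

The map $H$ sends every bar to the equator and every marker arc into one closed hemisphere. The equator cuts the universal cover $\tilde P$ into ideal triangles, whose dual graph is a trivalent tree. Hence a lifted bar in $\tilde M=\tilde P\times\mathbb R$ lies over an edge of this tree, which we call its *position*. One step changes the position by at most one and the height $\tau$ by a quarter turn.

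**Lemma 1.** *If an isotopy of $S^3$ carries $U\cup K$ to $U\cup K'$, returning each oriented component of $U$ to itself, then $K$ and $K'$ are isotopic in $M$.*

**Proof.** The final homeomorphism acts trivially on $H_1(M)$. By Nielsen's theorem, an automorphism of the free group $F_2$ that is trivial on homology is inner. Passing to the quotient by the center shows that the same is true of $\pi_1(M)=F_2\times\mathbb Z$. A homeomorphism of this Haken link exterior that induces an inner automorphism is isotopic to the identity [15, Section 7]. //

For oriented paths $\alpha,\beta$ in $\tilde M$, let $\mathrm{lk}(\alpha,\beta)$ be the signed number of crossings of their projections to $\tilde P$ at which $\beta$ is above $\alpha$. It is additive in $\beta$. Consider a deformation that keeps the crossings in a compact set and keeps the endpoints of each path off the projection of the other. Then $\mathrm{lk}$ changes only at crossing changes between $\alpha$ and $\beta$, and there by $\pm1$.

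A *box* is a rectangle in the torus, with sides less than $1/10$ and containing no marker of $U$, together with a lift to $\tilde M$. The four arcs through its corners form a closed quadrilateral. This bounds a disc lying over the rectangle, which meets each marker arc in the box once. So, with suitable orientations, a path $\alpha$ whose endpoints are far away satisfies
$$\mathrm{lk}(\alpha,\text{quadrilateral})=\text{the signed number of markers of }\alpha\text{ in the box}.\tag{1}$$

## 4. Regular Diagrams

Choose a uniform derangement $\nu$ of $\{1,\dots,d\}$. Put the markers of column $i$ in rows $i$ and $\nu(i)$, and give all bars independent uniform coordinates. The resulting grid diagram is uniform among those of size $d$. Conversely, given $G$, we can sample such coordinates for it.

Call the result *framed* if it has exactly three components with two rows, and these have the orientations of $U$ and coordinates within $1/100$ of those of $U$. The number of 2-cycles of $\nu$ is asymptotically Poisson with mean $1/2$. So the probability of being framed is bounded below by a positive constant.

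In a framed diagram, reparametrize both circles piecewise linearly so that these components become $U$. Condition on $\nu$ and on their original coordinates. The other coordinates are then independent, with densities between $1/2$ and $2$. We write $X$ for a framed diagram together with its coordinates. Set
$$L=\log d,\qquad N=L^5,\qquad \gamma=L^{-11},\qquad \delta=L^{-A},\qquad \eta_*=\frac1{\delta d},$$
where $A$ is a sufficiently large constant. The notation $\tilde O$ hides a power of $L$ **that does not depend on $A$**. The word *polylog* allows a power that does.

**Definition.** A component is *long* if it has at least $L^7$ bars, and *short* otherwise. A *line* is a lift of a long component to $\tilde M$. The remaining terms refer to bars on long components.

- Two bars are *remote* if they are more than $L^6$ steps apart or lie on different components.
- A bar is *fat* if any two parallel bars in its $5N$-window are at distance at least $\gamma$. This has probability $1-o(1)$.
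- The *clearance* $c(e)$ is the distance from $e$ to the nearest other parallel bar in its $N$-window, or $1/100$ if that is smaller. The distance to the nearest parallel bar of $U$ is $u(e)$, and $\hat c(e)=\min(c(e),u(e))$.
- The marker in row $e$ and column $x$ is *$\eta$-tight* if $c(e)c(x)<100\eta$, or if both $u(e)c(x)$ and $c(e)u(x)$ are less than $100\eta$.
- A bar $e$ with ends $x,y$ has *tolerance* $\rho(e)=\min\{1,\ 10\eta_*/\max(\hat c(x),\hat c(y))\}$.
- Parallel bars $e,f$ are *close* if $|e-f|\le\rho(e)+\rho(f)$.

A close pair $e,f$ is *critical* in each of three cases:

(i) The bars are not remote.

(ii) There is a close pair of the other type (columns rather than rows, or conversely), with one bar in each of the $2N$-windows of $e$ and $f$.

(iii) The bars interleave, and there is a second close, interleaving pair of the same type with one bar in each of these windows.

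Finally, the *sample path* is a path of $\lceil\delta^{-4}\rceil$ bars on a longest component, chosen as a function of $\nu$.

**Definition.** A framed diagram is *regular* if it has the following properties.

**(R1)** It has at most $L^2$ components.

**(R2)** On a long component, every path of $k$ steps, with $L^2\le k\le L^3$, changes position by $\Omega(k)$.

**(R3)** Take two disjoint paths on long components, one of $L^4$ steps and one of at most $L^5$ steps, traversed in either direction. They have no lifts whose initial positions and whose final positions are both within distance $L^3$.

**(R4)** For each window event used below, let $Y$ count the bars at which it occurs, either on all long components or on the sample path. Then $\mathbb EY/2-\tilde O(1)\le Y\le2\mathbb EY+\tilde O(1)$.

**(R5)** There are only polylog many critical pairs.

The events in (R4) concern the coordinates within $L^6$ steps of a bar. Their parameters are endpoints of intervals, thresholds, and a bounded number of fixed paths of $O(N)$ steps. We always use them with room to spare, so the parameters can be rounded to a mesh of size $d^{-10}$ within each of the six arcs cut out by $U$. This leaves $\exp(O(L^7))$ events, and (R4) is required for all of them at once.

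**Lemma 2.** *A framed diagram is regular with probability $1-o(1)$.*

**Proof.** A derangement has $O(L)$ cycles on average, which gives (R1).

Along a component, the arcs containing successive bars perform a reversible random walk on the graph $K_{6,6}$. This graph is a deformation retract of the complement of the complete bipartite graph on the vertices of $U$. Its fundamental group therefore maps onto $\pi_1(M)$, and hence onto $F_2$. The lifted walk runs on a connected $F_2$-cover, with conductances bounded above and below.

Such a graph is nonamenable, so its spectral radius is bounded away from one [11, 16]. Any given position is thus reached after $k$ steps with probability $e^{-\Omega(k)}$. A ball of radius $R$ in the tree has $e^{O(R)}$ edges. Union bounds now give (R2) and (R3); in (R3) the two paths are independent.

For (R4), color the bars with $O(L^6)$ colors so that the windows in each color are disjoint. Apply Chernoff's bound to each color, with additive error $L^8$.

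For (R5), note that $\Pr(\hat c(x)\le s)=\tilde O(s)$, so $\mathbb E\rho(e)=\tilde O(\eta_*)$. If both ends of $e$ have $\hat c\le s$, then either $\ell(e)\le2s$ or two independent coincidences at distance $s$ occur. Hence $\mathbb E[\ell(e);\ \max(\hat c(x),\hat c(y))\le s]=\tilde O(s^2)$. Summing over dyadic $s$ gives
$$\mathbb E[\rho(e)^2\ell(e)]=\tilde O(\eta_*^2).\tag{2}$$
Tolerances and interleavings of rows depend only on column coordinates, and conversely. So case (i) contributes $\tilde O(d\eta_*)$ pairs on average. In the other cases we may assume that $e,f$ are remote.

In case (iii), say for rows, condition on the column coordinates. Two distinct row pairs are both close with probability $O((\rho(e)+\rho(f))(\rho(e_1)+\rho(f_1)))$. A distant bar interleaves $e$ with probability $O(\ell(e))$. The inequality $2ab\le a^2+b^2$ and (2) therefore bound the probability of the configuration by $\tilde O(\eta_*^2)$.

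In case (ii), each close pair lies within twice the tolerance of one of its members. Let these members be the row $e_1$ and the column $x_1$. If they are in the same window, integrate first over the other two bars. If not, integrate first over $e_1$ and $x_1$. In both cases the variables of integration affect neither tolerance. The probability is therefore $O(\mathbb E\rho(e_1)\,\mathbb E\rho(x_1))=\tilde O(\eta_*^2)$.

The expected number of critical pairs is thus $\tilde O(\delta^{-2})$, and Markov's inequality gives (R5). //

**Lemma 3.** *In a regular diagram, bars $k$ steps apart on a line have positions at distance $\Omega(k)-O(L^2)$. Each line stays within $O(L^2)$ of a geodesic in the tree, its* axis. *If two lines pass within $O(L^2)$ of each other at remote bars, their axes diverge within distance $O(L^4)$ of that place.*

**Proof.** After rescaling the tree by $L^2$, the first two statements follow from (R2) by the local-to-global and stability theorems for quasi-geodesics [4, Chapter 3]. Suppose that the axes ran together farther. Follow the first line for $L^4$ steps along their common part. The second line would accompany it for $O(L^4)$ steps, contradicting (R3). //

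We can now define the rearrangements. *Pin* every bar on a short component, one row on each component, and both bars of every critical pair. A pair of parallel bars is *free* if it is close, does not interleave, and has no pinned member. Cut both circles at $0$. Take the partial orders generated by keeping the present order of every pair that is not free. Let $S(X)$ be the set of diagrams obtained from pairs of linear extensions.

**Lemma 4.** *Every member of $S(X)$ has the link type of $X$, and it determines its pair of linear extensions efficiently.*

**Proof.** Rearrange the rows first, by adjacent exchanges of the inverted pairs. These pairs are free, so they neither interleave nor share a column.

Now consider a pair of columns that is to be inverted. It is free, and hence remote and not interleaving in $X$. No two of its four end rows have been inverted. Indeed, such rows would be close, and then either they or the two columns would be a critical pair. So the column exchanges are legal too.

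Pinned rows keep their places. Tracing each component from a pinned row recovers the labels of all bars. //

## 5. Comparing Two Diagrams of One Link

From now on all sizes lie in $[D/2,3D/2]$. Call regular diagrams $X,X'$ *aligned* if they have the same size and are isotopic in $M$ in the following way. Some pair of corresponding lines contains lifts of the two sample paths, and these lifts differ only by moving coordinates at most $d^{-10}$ within their arcs.

**Lemma 5.** *The regular diagrams of one link type fall into $\exp(\mathrm{polylog}\,d)$ classes, any two members of a class being aligned.*

**Proof.** Choose for each diagram an isotopy to a fixed diagram of the link. Record its size, the rounded coordinates of its sample path, and the three components to which $U$ is carried. By Lemma 1, diagrams with the same three components are isotopic in $M$ to one of their number, $X_0$. Choose such isotopies.

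Record the component of $X_0$ that receives the sample path, and fix one lift of it. The corresponding line of $X$ has the same axis, since a lifted isotopy moves points a bounded distance. Record the position at which the sample path starts on this line, modulo the period of the axis. By Lemma 3 there are $\exp(O(L^2))$ possibilities.

Two diagrams with the same record have lifted sample paths that agree, up to rounding, after a vertical translation by whole turns. Composing the isotopy with a rotation of $S^1$ removes this translation. //

Fix aligned $X,X'$. Discard each pair of corresponding components of which at least one is short. By Lemma 3 a long component has period proportional to its number of bars, so only $\tilde O(1)$ bars are discarded. The remaining lines come in pairs $\lambda,\lambda'$ with a common axis.

Two paths on corresponding lines are *paired* if their markers correspond in order, with corresponding markers having the same sign and lying in a common box. Corresponding bars $e,e'$ are *partners*. The *straight homotopy* moves each coordinate linearly to that of its partner.

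**Lemma 6.** *(a) The straight homotopy makes no crossing change with $U$, and so lifts to $\tilde M$.*

*(b) Let $e,f$ be remote parallel bars whose $N$-windows are paired. If the straight homotopies make a crossing change between $e$ and $f$, they make another one between these two windows.*

**Proof.** Markers move within their boxes, and a bar passes at most one bar of $U$. Form a loop from the old and new paths between the two markers of the bar, together with the tracks of those markers. If the passage were a crossing change, this loop would be conjugate to a meridian of $U$. But the loop lifts to a closed loop, and meridians are nontrivial. This proves (a).

For (b), choose the lines $\lambda,\mu$ between which the crossing change occurs. By Lemma 3 their projections can meet only well inside the two windows. The same holds for $\lambda',\mu'$ and for the intermediate paths. The isotopy in $M$ gives $\mathrm{lk}(\lambda,\mu)=\mathrm{lk}(\lambda',\mu')$. So the signed crossing changes between the lifted windows sum to zero. //

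We shall change the coordinates of $X'$ by a pair $h$ of orientation-preserving circle homeomorphisms fixing the coordinates of $U$. Put $\Delta=3L\delta$. Call $h$ *$\eta$-admissible* if it moves points by at most $\Delta$, and if points whose images are at distance $s$ were originally at distance at most $L^3(s+\eta)$.

Unless we say "original", coordinates and clearances in $X'$ are taken after applying $h$. A marker that is $\eta$-tight after an $\eta$-admissible change is $\tilde O(\eta)$-tight in the original coordinates. Whether two nearby markers span a rectangle free of markers of $U$ does not depend on $h$, so our pairings will not depend on $h$ either.

**Definition.** A *test box* for the marker $p$ in row $e$ and column $x$ is a box centered at $p$, with half-width at most $c(x)/10$ and half-height at most $c(e)/10$. A *neighbor* of $p$ is a marker of the corresponding line that has the same sign and lies in a test box for $p$. Property $T(\eta)$ says that every test box of area at least $\eta$, for a marker of either diagram, contains a neighbor.

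By Lemma 3, markers of one line with nearby positions are $O(L^2)$ steps apart. Hence $p$ is the only marker of its own line in a test box. A marker that is not $\eta$-tight has a test box of area at least $\eta$: use the largest half-sides allowed, but replace $c$ by $\hat c$ in one direction to avoid $U$.

**Lemma 7.** *Assume $T(\eta)$. Choose a neighbor for each marker of a path, and suppose that none of the chosen neighbors is $\eta$-tight. Then they form a path paired with the given one.*

**Proof.** Let $p,q$ be the markers of a row $e$, with chosen neighbors on rows $e',e''$. Both of these rows are within $c(e)/10$ of $e$. Suppose that they are distinct, at distance $s\le c(e)/5$. They are $O(L^2)$ steps apart, so their clearances are at most $s$.

The two chosen markers have neighbors of their own. These lie on two distinct rows of the first line, within $s/10$ of $e'$ and $e''$ respectively. Both rows are within $O(L^2)$ steps of $e$ and at distance less than $c(e)$ from it, which is impossible.

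Thus $e'=e''$. The neighbors of $p$ and $q$ have the signs of $p$ and $q$, so they are the two markers of $e'$, in the same order. Columns are treated in the same way. //

The next lemma uses parts of the diagrams that already agree as instruments for measuring the rest. A bar of $X$ is an *$\epsilon$-landmark* if its $2N$-window is paired, with every coordinate within $\epsilon$ of its partner.

**Lemma 8.** *Let $\eta_*/2\le\eta\le\delta^3$ and $d^{-9}\le\epsilon\le\eta/L^7$. Each of the following implies $T(\eta)$.*

*(a) In every interval of length $\delta$, all but $\eta d/L$ of the fat bars of $X$ are $\epsilon$-landmarks.*

*(b) We have $\eta=\delta^3$, and all but $\tilde O(1)$ bars of the sample path are $\epsilon$-landmarks.*

**Proof.** Suppose that a test box $B$ for a marker $p$ of $\lambda$ or $\lambda'$ contains no neighbor. Shrink it to area $\eta$. Both of its sides are then at least $\eta$, and one is at most $\delta$. In any subrectangle containing $p$, the signed numbers of markers of $\lambda$ and $\lambda'$ differ.

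Let $\alpha,\alpha'$ be subpaths of $\lambda,\lambda'$, of $O(N)$ steps, containing all their bars within distance $2N$ of $B$ in the tree. Consider a path $Q$ with $N$ markers on each side of a central marker $(\theta,\varphi)\in B$, lifted through $B$. Put
$$F(Q)=\mathrm{lk}(\alpha,Q)-\mathrm{lk}(\alpha',Q).$$
Hold the other coordinates of $Q$ fixed. The part of $Q$ before the central marker depends on only one of $\theta,\varphi$, and the part after it depends only on the other. These parts cancel in
$$F(\theta_1,\varphi_1)-F(\theta_1,\varphi_2)-F(\theta_2,\varphi_1)+F(\theta_2,\varphi_2),$$
leaving a quadrilateral. By (1), this expression is nonzero whenever the corresponding rectangle contains $p$. For independent random choices of the $\theta_i$ and $\varphi_j$, that has probability $\Omega(1)$. Therefore a random $Q$ with central marker in $B$ has $F(Q)\ne0$ with probability $\Omega(1)$.

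Given that the central marker is in $B$, the following also hold with probability $1-o(1)$:

- both central bars are fat;
- no coordinate of $Q$ is within $2\epsilon$ of a parallel coordinate of $\alpha$ or $\alpha'$;
- the endpoints of $Q$ are at distance more than $10$ from $\alpha\cup\alpha'$ in the tree.

For the second statement we use $\epsilon\le\eta/L^7$, and for the third the random walk estimate from Lemma 2.

All these conditions together define a window event of probability $\Omega(\eta)$. It is one of those allowed in (R4). Indeed, rounding $\alpha$ and $\alpha'$ does not change $F$ on such windows, and their heights relative to $B$ matter only within a range $O(N)$. Thus $X$ contains $\Omega(\eta d)$ such windows, and in case (b) the sample path contains $\Omega(1/\delta)$ of them.

In case (a), use the side of $B$ of length at most $\delta$. In either case one of these windows is centered on an $\epsilon$-landmark remote from the bars of $\lambda$ near $B$. Let $Q\subset\mu$ be its lift through $B$, and $Q'\subset\mu'$ its partner. By Lemma 3 and isotopy invariance,
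$$\mathrm{lk}(\alpha,Q)=\mathrm{lk}(\lambda,\mu)=\mathrm{lk}(\lambda',\mu')=\mathrm{lk}(\alpha',Q').$$
The straight homotopy from $Q$ to $Q'$ misses $\alpha'$, so the last number equals $\mathrm{lk}(\alpha',Q)$. Hence $F(Q)=0$, a contradiction. //

## 6. Sharpening the Comparison

Alignment gives information about only polylog many bars. We now spread it through the whole diagram.

**Lemma 9.** *There is an $\eta_*$-admissible change of coordinates for which $T(\eta_*)$ holds.*

**Proof.** By Lemma 8(b), $T(\delta^3)$ holds with $h$ the identity. Suppose that $\eta_*\le\eta\le\delta^3$, and that $T(\eta)$ holds for an $\eta$-admissible $h$ moving points by at most $j\delta$. We construct an $(\eta/2)$-admissible change that moves points by at most $(j+1)\delta$ and satisfies $T(\eta/2)$. Fewer than $2L$ repetitions then prove the lemma.

*Step 1: most fat bars are paired.* Call a bar of either diagram *secured* if it is fat in the original coordinates, and its $3N$-window is paired with original displacements at most $(j+1)\delta$. We claim that every interval of length $\delta$ contains at most
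$$m=\tilde O(\delta\eta d)\tag{3}$$
fat bars of either diagram that are not secured.

Let $e$ be a fat bar of $X$ in the interval. Each marker in its $3N$-window has a test box with half-sides $\delta$ and $\eta/\delta$, in one order or the other, unless both its coordinates are within $\eta/\delta$ of coordinates of $U$. By (R4), this exception affects $\tilde O(d\eta^2/\delta^2+1)$ bars in all. That is within (3), since $\eta\le\delta^3$ and $\delta\eta d\ge1$.

Otherwise choose neighbors in these boxes. By Lemma 7, $e$ is secured unless one of the neighbors is $\eta$-tight. In that case $X'$ has a bar $e'$ that lies within $O(\Delta)$ of the interval and is $O(N)$ steps from a tight marker. Each $e'$ arises in this way from $O(L^2)$ bars $e$.

We estimate the number of such $e'$ in the original coordinates, where the marker is $\tilde O(\eta)$-tight. A small clearance constrains a difference of two coordinates, so it costs a factor separate from the constraint on the location of $e'$. Summing over dyadic clearances, the first alternative in the definition of tightness has joint probability $\tilde O(\Delta\eta)$. The second has probability $\tilde O(\eta^2)$. Now (R4) gives (3).

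The argument for fat bars of $X'$ is the same. Here $h$ changes their clearances by at most $2\Delta\ll\gamma$. Admissibility converts the exception near $U$ into one of size $\tilde O(\eta/\delta)$ in the original coordinates.

*Step 2: partners keep their order.* In this step we use original coordinates, and we put $\epsilon=\eta/L^8$. For large $A$, (3) gives $m=o(\gamma\epsilon d)$.

An *anchor* is a bar of $X$ with a pairing of its $N$-window, such that displacements are at most $(j+1)\delta$ and parallel bars in the window are at least $\gamma/2$ apart. Every bar within $2N$ steps of a secured bar gives an anchor. We also count the bars of $U$ as anchors, each being its own partner.

We claim that parallel anchors $e,g$ at distance at least $\epsilon$, with $\ell(g)\ge1/10$, are in the same order as their partners. Only distances at most $2\Delta$ need an argument.

The ends of $e$ cut the other circle into arcs $E,E^c$, and those of $g$ cut it into arcs $I,I^c$. One of the pairs
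$$(E\cap I,\ E^c\cap I^c),\qquad (E\cap I^c,\ E^c\cap I)$$
has measures at least $\gamma/4$ and $1/20$. To see this, name the arcs so that $|E|\le1/2$ and $|E\cap I|\ge|E\cap I^c|$. If $|E^c\cap I^c|\ge1/20$, use the first pair, and otherwise use the second.

Consider bars $f$ in an interval of length $\epsilon$ between $e$ and $g$, with one end in each set of this pair. They interleave both $e$ and $g$. With conditional probability $1-o(1)$, such a bar is fat, and all other coordinates in its $2N$-window are more than $4\Delta$ from the parallel coordinates of $U$ and of the two anchor windows. By (R4) there are $\Omega(\gamma\epsilon d)$ such bars. So one of them is secured and remote from $e$ and $g$.

During the straight homotopy, $e$ and $f$ remain interleaved. They are the only bars, one from each window, that could pass each other. Lemma 6(b) forbids this, or Lemma 6(a) does if $e$ belongs to $U$. The same applies to $f$ and $g$, and the claim follows.

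*Step 3: new coordinates.* Every interval of length $\epsilon$ contains a secured bar of $X$ of length at least $1/10$. On each circle choose *nodes* consisting of the bars of $U$ and of such bars, with consecutive gaps between $\epsilon$ and $4\epsilon$. By Step 2 their partners have the same cyclic order.

Let $\tilde h$ send each partner to its node, and interpolate linearly. It moves points by at most $(j+1)\delta$. Comparing an anchor $e$ with nodes on either side gives
$$|\tilde h(e')-e|\le5\epsilon.\tag{4}$$

Consider an interval of original length $s\le\delta$ between the partners of two consecutive nodes. It contains $\Omega(sd)-m-\tilde O(1)$ secured bars of $X'$. By (4), these are partners of bars in an interval of length $O(\epsilon)$, which contains $O(\epsilon d)$ bars of $X$. Each of those has $O(L^2)$ possible partners, by Lemma 3. Hence $s=O(L^2\epsilon)$.

This bound is less than $\delta$, so it applies to the whole gap. It follows that $\tilde h$ is $(\eta/2)$-admissible. By (4), every secured bar of $X$ is a $5\epsilon$-landmark. Lemma 8(a) and (3) now give $T(\eta/2)$. //

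**Remark.** The gain comes from the factor $\delta$ in (3). Every loss in one round is a power of $L$ independent of $A$. Admissibility is proved afresh in each round, so these losses do not accumulate.

## 7. Counting the Diagrams of a Link

**Lemma 10.** *For regular $X$, at most $\exp(\mathrm{polylog}\,d)\,|S(X)|$ grid diagrams underlie regular diagrams aligned with $X$.*

**Proof.** Fix an aligned $X'$, and take $h$ from Lemma 9. Call an undiscarded bar of $X$ *good* if two conditions hold. Every marker $(f,x)$ in its $3N$-window has $\hat c(f)\hat c(x)\ge100\eta_*$. Also, the corresponding line has no $\eta_*$-tight marker within distance $4N$ in the tree. By (R4) and admissibility, all but polylog many bars are good.

A marker $(f,x)$ in such a window has a test box with half-width $\hat c(x)/10$ and half-height $10\eta_*/\hat c(x)$. It has another with the roles of row and column exchanged. Lemma 7 pairs the window for any choice of neighbors. Changing one choice at a time shows that the partners do not depend on the choices. Using the better end of each bar, we get
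$$|h(f')-f|\le\rho(f)\le\hat c(f)/10\tag{5}$$
throughout the $2N$-window of a good bar.

Distinct good bars have distinct partners. Otherwise they would be $O(L^2)$ steps apart, and (5) would contradict the definition of clearance.

We claim that *good, unpinned parallel bars $e,f$ whose partners are in the opposite order form a free pair.* By (5), any two bars of their windows that pass during the straight homotopy are close. In particular $e,f$ are close. Since they are unpinned, they are not critical, and so they are remote.

By (ii), no two bars of the other type, one from each window, pass each other. So the interleavings between the $N$-windows, for bars of the type of $e$ and $f$, remain as in $X$. If $e,f$ interleaved, their passage would be a crossing change. Lemma 6(b) would give a second one, making the pair critical by (ii) or (iii). This proves the claim.

Let $Z$ be the set of bars that are pinned or not good. It has polylog size by (R1) and (R5). Leave these bars in place. Between consecutive parallel members of $Z$, sort the bars in the order of their partners. By the claim only free pairs are inverted, so we obtain a member of $S(X)$.

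Enlarge $Z$ to $Z^+$ by adding every bar that is within its own tolerance of a parallel member of $Z$. By (R4), any point is within the tolerance of $\tilde O(d\eta_*)$ bars, so $Z^+$ also has polylog size. Outside $Z^+$, the sorted order is exactly the order of the partners in $X'$. Markers joining two such bars correspond to markers of $X'$ with the same signs.

Consequently the grid diagram of $X'$ is determined by this member of $S(X)$ and by the following data:

- the set $Z^+$;
- the places of the remaining polylog many bars of $X'$;
- the remaining polylog many markers of $X'$;
- a cyclic shift.

These data have $\exp(\mathrm{polylog}\,d)$ possible values. //

**Proof of Theorem 2.** Given $G$, sample coordinates for it. If the result $X$ is framed, output the partial orders of Section 4. Polynomially many bits per coordinate decide all the comparisons, except with negligible probability. By Lemma 2, $X$ is regular with probability bounded below. Lemma 4 gives the assertions about rearrangements.

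Let $k=\exp(\mathrm{polylog}\,D)$ bound the number of classes in Lemma 5. Let $\mathcal A(X)$ be the set of grid diagrams underlying the class of $X$. Summing over classes and link types gives
$$\Pr\left(X\text{ is regular and }\pi(\mathcal A(X))<\frac{\pi([G])}{k\log D}\right)\le\frac1{\log D}.$$
All diagrams in $\mathcal A(X)$ and in $S(X)$ have the same size, and hence the same weight. So Lemma 10 gives $\pi(S(X))\ge\exp(-\mathrm{polylog}\,D)\,\pi(\mathcal A(X))$. The theorem follows. //

## 8. Preparing the States

**Proof of Theorem 1.** The measured diagram has law $\pi$. Apply Theorem 2, and put $\kappa=\pi(S)/\pi([G])\ge\exp(-\log^C D)$.

The number of linear extensions of a partial order has a fully polynomial randomized approximation scheme [2, 5]. Amplify it and fix its random bits. With probability $1-e^{-\Omega(d)}$, it is then accurate within a factor $1\pm d^{-2}$ for every subset of either of our two orders.

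As in [9], build a superposition of linear extensions one entry at a time. Use these estimates for the conditional probabilities, and erase the workspace after each rotation. By Lemma 4 we can replace each pair of extensions reversibly by its diagram. In polynomial time we obtain a state $\psi$ whose amplitudes are positive on $S$ and within a factor two of those of $|S\rangle$. Gate errors can be made exponentially small, and we ignore them.

The state $\psi$ passes the tests of polynomial and size. Every $P_s$ fixes $J|[G]\rangle$. Therefore
$$\|V^rJ\psi\|^2\ge|\langle[G]|\psi\rangle|^2\ge\kappa/4,$$
which proves (a), after increasing $C$.

For (b), put
$$R=\tfrac14\,J^\dagger(2I+V+V^\dagger)J.$$
This is a positive semidefinite contraction with nonnegative entries, and it fixes $|[G]\rangle$. We can apply it by choosing a permutation or its inverse in superposition, and then postselecting the auxiliary registers. Let
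$$b=\frac1{1000\,r^2D^2},\qquad t=\left\lceil b^{-1}\log\frac{4}{\kappa b}\right\rceil,$$
using the known lower bound for $\kappa$. Applying $R$ to $\psi$ a total of $t$ times succeeds with probability at least $\kappa/4$. We repeat until it succeeds, and call the normalized result $\phi$.

Splitting the spectrum of $R$ at $1-b$ gives
$$\langle\phi|I-R|\phi\rangle\le b+(4/\kappa)(1-b)^{2t}\le2b.$$
By convexity,
$$\|(I-V)J\phi\|^2\le\mathrm{average}_s\,\|(I-P_s)J\phi\|^2=4\langle\phi|I-R|\phi\rangle\le8b.$$
Hence $\|V^rJ\phi-J\phi\|\le r\sqrt{8b}<1/(10D)$. The state $\phi$ is supported on $[G]$, so it has the right serial number.

It remains to check the size test. Entry by entry we have $\psi\le2\kappa^{-1/2}|[G]\rangle$, and applying $R$ preserves this inequality. After normalization, $\phi\le4\kappa^{-1}|[G]\rangle$. By Markov's inequality, except for an exponentially small fraction of $G$, only an $e^{-\Omega(D)}$ share of $\pi([G])$ lies outside the allowed sizes. Thus $\|(I-\Pi)\phi\|$ is exponentially small, and $\phi$ is accepted with probability at least $1-1/D$.

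The expected time is $\mathrm{poly}(D)\,t/\kappa$. Only classical data are reused between runs, so any number of independent copies can be made. //

**Remark on the choice of moves.** The weight in Theorem 2 is compared with that of the full isotopy class. The attack therefore survives the addition of any efficient isotopy moves to the verifier, and the replacement of the Alexander polynomial by any other link invariant. A forger who obtains $k$ independently minted notes has a vulnerable one among them with probability at least $1-(1-c_0)^k$.

**Remark on what is not proved.** The constant $c_0$ is very small and $C$ is large, so the results are asymptotic. The quantity $\exp(-\log^C D)$ is still negligible in the usual cryptographic sense, and a polynomial-time attack with inverse-polynomial success remains open. The proof also needs the three small components $U$. It does not cover all notes, nor a modified mint that issues only one-component links.

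**Remark on observables.** The characteristic observable of [10] asks whether a diagram belongs to an orbit. We have not implemented that observable. We have shown that a superposition invariant to inverse-polynomial accuracy can be reached from a single diagram, for a positive fraction of diagrams, without deciding equivalence or finding paths between given diagrams. It would be interesting to know whether the linking numbers of Section 3 also lead to an efficient characteristic observable for these links.
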